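# The Line Shape of the Critical Resonance in Finite Ensembles of Noisy Interacting Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ interacting diffusions on a torus, with quenched disorder and a smooth interaction that need be neither separable nor of gradient type, at a continuous phase transition of their thermodynamic limit. We prove that the stationary Green's function equals the response function of a finite dimensional noisy amplitude equation, on the time scale $\sqrt N$, up to a remainder bounded in $L^2(\mathrm dt)$ uniformly in $N$. Each real pole of the mean field susceptibility is thereby rounded into a resonance of width $N^{-1/2}$ and height $N^{1/2}$, with an error $O(N^{1/4})$ uniform in frequency. For simple bifurcations the resonance is never Lorentzian. We verify all the hypotheses for the Kuramoto model, at a static and at a dynamic transition.

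## 1. Introduction

Large ensembles of interacting agents can synchronise, order or start to oscillate collectively as a parameter is varied. These transitions are sharp only for infinitely many agents, while experiments and simulations involve finitely many. To detect a transition from response measurements, one has to know how the finite size of the system rounds the singularity.

### 1.1 From poles to resonances

Zagli, Lucarini and Pavliotis [1], building on [2, 3], showed that for separable interactions the response in the thermodynamic limit is governed by a finite matrix $\mathbf P(\omega)$. A phase transition is a real zero $\omega^*$ of its determinant. Cormier [4] gives the corresponding stability criterion for general kernels. On the basis of simulations, [1, 2] describe the finite system by a shifted pole,

$$\chi_N(\omega)\approx\frac{\kappa}{\omega-\omega^*+i\gamma(N)},\qquad\gamma(N)\to0. \tag{1}$$

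Neither paper proves (1) or determines $\gamma(N)$. The scaling of $\gamma$, including out of equilibrium, is posed as an open question in [2].

### 1.2 Critical fluctuations and linear response

Fluctuations of size $N^{-1/4}$ on the time scale $\sqrt N$ go back to Dawson [5]. They were studied with disorder in [6], and at Hopf points of spin models in [7]. These limit theorems hold on bounded intervals of rescaled time. A susceptibility involves both a derivative of the dynamics and an infinite time integral, so it does not follow from them.

Relaxation times of order $\sqrt N$ are known for reversible critical models [8, 9, 10]. Without reversibility, the confinement estimates of [11] and the finite size response relations of [12] concern the linearly stable phase. Noisy amplitude equations for finite oscillator populations are derived formally in [13]. The response and the non-Lorentzian spectrum of a single noisy Hopf oscillator are studied in [14, 15].

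### 1.3 This paper

Our contributions are the following.

- We determine the Green's function and the susceptibility of the finite system at criticality, with error bounds valid for all times and all real frequencies (Theorem 2). Static and dynamic transitions, multiple critical modes and non-separable kernels are all covered.
- As an ingredient, we prove that the full $N$ agent process relaxes in a time of exact order $\sqrt N$, without reversibility (Theorem 1).
- We show that (1) gives the correct far wings of the stationary resonance, but that no choice of $\gamma(N)$ reproduces its core (Proposition 3).
- We apply these results to both Kuramoto transitions simulated in [1] (Theorem 4). This requires the global stability of incoherence at the Hopf threshold, which we prove.

Section 2 introduces the models and the hypotheses. Section 3 derives the response formulas, and Section 4 treats the Kuramoto model. The appendices contain the remaining proofs.

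## 2. The interacting agent models

Each agent has a state $x^k\in\mathbb T^M$ and a fixed label $h^k\in\mathbb T^m$. Compactly supported disorder in $\mathbb R^m$ is included by taking a large torus. With $\xi=(x,h)$, the dynamics is

$$\mathrm dx^k=\frac1N\sum_{j=1}^NB_N(\xi^k,\xi^j)\,\mathrm dt+\sigma\,\mathrm dW^k,\qquad B_N=B+\varepsilon^2B',\qquad\varepsilon=N^{-1/4}, \tag{2}$$

where $\sigma>0$ and $B,B'$ are smooth. The drift of [1] corresponds to $B=F(\xi)-\theta K(x,x')$. The term $B'$ moves the parameters across the critical window.

For fixed labels, let $\mathcal L$, $P_t$ and $\pi_N$ be the generator, the semigroup and the invariant measure of (2). Let $\rho^N$ be the empirical measure of the $\xi^k$, and $\mu_N$ that of the labels. Set $B[\rho]=\int B(\cdot,\xi')\rho(\mathrm d\xi')$. The thermodynamic limit is

$$\partial_t\rho=\tfrac{\sigma^2}2\Delta\rho-\nabla\cdot(\rho B[\rho]), \tag{3}$$

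with derivatives acting on $x$ only. We fix a stationary solution $\rho_0=\rho_0(x;h)\,\mathrm dx\,\mu(\mathrm dh)$. Here $\rho_0(\cdot;h)$ is, for every $h$, the invariant density of the diffusion with drift $B[\rho_0](\cdot,h)$.

Fix an integer $n>\max(M,m)/2+3$ and define

$$\|\eta\|_j^2=\sum_{k\in\mathbb Z^M,\;l\in\mathbb Z^m}(1+|k|^2)^{j-n}(1+|l|^2)^{-n}|\hat\eta_{k,l}|^2,\qquad\|\cdot\|=\|\cdot\|_0 .$$

Probability measures are bounded for $\|\cdot\|_3$ and form a compact set for $\|\cdot\|$. Let $H$ be the space of distributions with finite norm $\|\cdot\|$ and zero $h$-marginal.

We assume that $\sqrt N(\mu_N-\mu)$ is bounded in $H^{-n}(\mathbb T^m)$. For independent labels, a bound $K$ holds with probability at least $1-C/K^2$. Throughout, $N$ is large. Constants $c,C>0$ may depend on the model, on this bound, and on the observable and the perturbation, but not on $N$.

### 2.1 Identification of the critical reaction coordinates

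Expanding (3) around $\rho_0$ gives the operators

$$L\eta=\tfrac{\sigma^2}2\Delta\eta-\nabla\cdot(\eta B[\rho_0]),\qquad\mathcal A\eta=L\eta-\nabla\cdot(\rho_0B[\eta]),$$

$$Q(\eta,\eta')=-\tfrac12\nabla\cdot(\eta B[\eta']+\eta'B[\eta]).$$

For separable kernels, the eigenvalues $-i\omega$ of $\mathcal A$ in the closed right half plane are given by the zeros of $\det\mathbf P(\omega)$. We assume criticality.

**(A1)** On $H$, the operator $\mathcal A$ has no eigenvalue with positive real part. It has eigenvalues on the imaginary axis, and they are semisimple.

By Appendix A.1, these eigenvalues span a finite dimensional real space $E$, with spectral projection $\Pi$, and $e^{t\mathcal A}$ decays exponentially on $\ker\Pi$. The components of $\Pi\eta$ are averages of finitely many observables. They are our reaction coordinates, whether or not $B$ is separable. Write

$$\Pi^\perp=1-\Pi,\qquad\Lambda=\mathcal A|_E,\qquad e^{t\Lambda}=\sum_je^{-i\omega_jt}\Pi_j .$$

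For a polynomial map $f:E\to E$, let $\operatorname{av}f$ be the time average of $e^{-t\Lambda}f(e^{t\Lambda}z)$. The equation $Dq(z)\Lambda z-\Lambda q(z)=f(z)$ has a polynomial solution exactly when $\operatorname{av}f=0$.

**(A2)** $\operatorname{av}\Pi Q(z,z)=0$.

This is automatic at a Hopf point, and at a static transition with an odd symmetry. Let $q$ and $w$ be quadratic maps, with values in $E$ and $\ker\Pi$, solving

$$Dq\,\Lambda z-\Lambda q=-\Pi Q(z,z),\qquad Dw\,\Lambda z-\mathcal Aw=\Pi^\perp Q(z,z).$$

The usual cubic normal form coefficient is

$$\mathcal C=\operatorname{av}\big[Dq(z)\Pi Q(z,z)+2\Pi Q(z,w(z))\big].$$

The next two hypotheses say that the transition is continuous.

**(A3)** For some scalar product on $E$ making $\Lambda$ skew, $z\cdot\mathcal C(z)\le-c|z|^4$.

**(A4)** Every probability solution of (3) with $h$-marginal $\mu$ converges to $\rho_0$.

Finally, put $\varphi^0=\rho_0(x;h)\sqrt N(\mu_N-\mu)(\mathrm dh)$ and $s_N=\nabla\cdot\big(\rho_0(B[\varphi^0]+B'[\rho_0])\big)$.

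**(A5)** $s_N$ has no spectral component in $\ker\mathcal A$.

This condition is void at a Hopf point. It also holds at the uniform state of translation invariant models, where $s_N=0$.

### 2.2 The amplitude equation

Set $\varphi=\varphi^0+\mathcal A^{-1}s_N$, with the inverse taken on the range of $\mathcal A$. Define

$$\mathcal A'\eta=2Q(\varphi,\eta)-\nabla\cdot(\eta B'[\rho_0]+\rho_0B'[\eta]),\qquad\beta=\operatorname{av}(\Pi\mathcal A'|_E).$$

The matrix $\beta$ is bounded in $N$. It measures the detuning due to $B'$ and to the sample of labels.

Represent $\Pi$ by an $E$-valued function $\ell(\xi)$. Let $a=\sigma^2\int\nabla\ell\,\nabla\ell^{\mathsf T}\mathrm d\rho_0$, and let $\bar a$ be the time average of $a(t)=e^{t\Lambda}ae^{t\Lambda^{\mathsf T}}$. Both are positive definite (Appendix A.1). The amplitude equation on $E$ is

$$\mathrm dZ=b(Z)\,\mathrm d\tau+\bar a^{1/2}\mathrm dW,\qquad b(Z)=\beta Z+\mathcal C(Z). \tag{4}$$

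Its generator $\mathcal G$ and its invariant measure $\bar\pi$ are invariant under the rotations $e^{t\Lambda}$. Its stationary response function is the matrix

$$g(\tau)=\int\nabla_Z\mathbb E_Z[Z_\tau]\,\bar\pi(\mathrm dZ),\qquad g(0)=1 .$$

## 3. Response formulas for the finite system

Perturb the drift of every agent by a small multiple of $T(t)X(\xi^k)$, and observe $\Phi_N=\langle\Phi,\rho^N\rangle$, with $X$ and $\Phi$ smooth. The stationary Green's function and the susceptibility are

$$G_N(t)=\pi_N(\mathcal XP_t\Phi_N),\qquad\mathcal X=\sum_kX(\xi^k)\cdot\nabla_{x^k},\qquad\chi_N(\omega)=\int_0^\infty e^{i\omega t}G_N(t)\,\mathrm dt .$$

Put $v=-\Pi\nabla\cdot(X\rho_0)$. The mean field susceptibility has residue $\kappa_j=i\langle\Phi,\Pi_jv\rangle$ at $\omega_j$.

**Theorem 1.** *Under (A1)–(A5),*

$$\sup_{\mathbf x}\|P_t(\mathbf x,\cdot)-\pi_N\|_{TV}+\|P_t-\pi_N\|_{L^2(\pi_N)\to L^2(\pi_N)}\le Ce^{-ct/\sqrt N}.$$

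*The time scale is sharp: the second norm is at least $1/2$ for $t\le c\sqrt N$.*

**Theorem 2.** *Under (A1)–(A5),*

$$\int_0^\infty e^{ct/\sqrt N}\,\Big|G_N(t)-\big\langle\Phi,\,g(t/\sqrt N)\,e^{t\Lambda}v\big\rangle\Big|^2\mathrm dt\le C. \tag{5}$$

*Consequently*

$$\chi_N(\omega)=\sqrt N\sum_jS_j\big(\sqrt N(\omega-\omega_j)\big)+\psi_N(\omega),\qquad S_j(s)=\int_0^\infty e^{is\tau}\langle\Phi,g(\tau)\Pi_jv\rangle\,\mathrm d\tau. \tag{6}$$

*The remainder $\psi_N$ is analytic for $\operatorname{Im}\omega>-c/(2\sqrt N)$, and*

$$\sup_{\omega\in\mathbb R}|\psi_N(\omega)|\le CN^{1/4},\qquad\int_{\mathbb R}|\psi_N|^2\,\mathrm d\omega\le C .$$

*Moreover, $S_j(s)=\kappa_j/s+O(s^{-2})$ for large real $s$.*

If some $\kappa_j\ne0$, the main term in (5) has squared norm of order $\sqrt N$. The relative error is then $O(N^{-1/4})$.

### 3.1 Derivation of the response formula

The proof uses Theorem 1, established in Appendix B, and three lemmas proved in Appendix A. Write

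$$\eta=\rho^N-\rho_0-\varepsilon^2\varphi\in H,\qquad z=\Pi\eta,\qquad y=\Pi^\perp\eta,\qquad r=|z|+\|y\|^{1/2}+\varepsilon .$$

The quantity $r$ is bounded, and $\|\eta\|\le Cr$.

**Lemma A.** *There is a smooth $E$-valued function $\zeta$ of the configuration such that $|\zeta-z|\le C|z|(\|\eta\|+\varepsilon^2)$ and*

$$\mathcal L\zeta=\Lambda\zeta+\varepsilon^2\beta\zeta+\mathcal C(\zeta)+O(r^4),\qquad\mathcal X\zeta=v+O(r),$$

$$a_N:=N\sigma^2\,\nabla\zeta\,\nabla\zeta^{\mathsf T}=a+O(\|\eta\|+\varepsilon^2).$$

**Lemma B.** *For every $p\ge1$, every initial configuration and every $t\ge\sqrt N$, we have $\mathbb E\,r_t^p\le C_p\varepsilon^p$. In particular, $\pi_N(r^p)\le C_p\varepsilon^p$.*

**Lemma C.** *Let $f$ be a smooth function on $E$ whose derivatives all grow at most polynomially, and let $u(\tau,Z)=\mathbb E_Zf(Z_\tau)-\bar\pi(f)$. Then*

$$|\partial_Z^\alpha u|\le C_\alpha(1+|Z|)^{n_\alpha}e^{-c\tau}.$$

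*The constants are uniform for bounded $\beta$. Each $C_\alpha$ is controlled linearly by finitely many polynomial bounds on $f$ and its derivatives.*

**Step 1: an approximate solution of the backward equation.** We use a perturbed test function, in the manner of [16]. The matrix $d(t)=\int_0^t(a(s)-\bar a)\,\mathrm ds$ is bounded. For $u$ as in Lemma C, let

$$U_t=\Big(u+\tfrac{\varepsilon^2}2\,d(t):\nabla^2u\Big)\big(\varepsilon^2t,\ e^{t\Lambda}\zeta/\varepsilon\big).$$

Lemma A and the equivariance of $b$ give, for any smooth $\phi$ evaluated at $e^{t\Lambda}\zeta/\varepsilon$,

$$(\partial_t-\mathcal L)\phi=-\varepsilon^2\big(b\cdot\nabla\phi+\tfrac12a(t):\nabla^2\phi\big)+O(r^4/\varepsilon)|\nabla\phi|+O(\varepsilon^2r)|\nabla^2\phi| .$$

Since $\partial_\tau u=\mathcal Gu$, the first term of $U_t$ contributes $-\frac{\varepsilon^2}2(a(t)-\bar a):\nabla^2u$ at order $\varepsilon^2$. The derivative of $d(t)$ cancels this. By Lemmas B and C,

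$$\|(\partial_t-\mathcal L)U_t\|_{L^2(\pi_N)}\le C\varepsilon^3e^{-c\varepsilon^2t}. \tag{7}$$

Now $\frac{\mathrm d}{\mathrm dt}\pi_N(U_t)=\pi_N((\partial_t-\mathcal L)U_t)$ and $\pi_N(U_t)\to0$. Integration in time yields

$$|\pi_N(f(\zeta/\varepsilon))-\bar\pi(f)|\le C\varepsilon, \tag{8}$$

with $C$ linear in the bounds on $f$.

**Step 2: the response carried by the error.** Take $f(Z)=\langle\Phi,Z\rangle$ and set $e_t=P_t\Phi_N-\varepsilon U_t$. Then $e_0$ is a constant plus $O(r^2)$, so $\operatorname{Var}_{\pi_N}e_0\le C\varepsilon^4$. By (7),

$$\partial_te_t=\mathcal Le_t+\mathcal R_t,\qquad\|\mathcal R_t\|_{L^2(\pi_N)}\le C\varepsilon^4e^{-c\varepsilon^2t}.$$

Duhamel's formula and Theorem 1 give $\operatorname{Var}e_t\le C\varepsilon^4e^{-2c_1\varepsilon^2t}$ for some $c_1\in(0,c)$. Invariance of $\pi_N$ gives the identity

$$\tfrac{\mathrm d}{\mathrm dt}\operatorname{Var}e_t=-\sigma^2\pi_N(|\nabla e_t|^2)+2\operatorname{Cov}(e_t,\mathcal R_t).$$

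Multiplying by $e^{c_1\varepsilon^2t}$ and integrating, we find

$$\int_0^\infty e^{c_1\varepsilon^2t}\,\pi_N(|\nabla e_t|^2)\,\mathrm dt\le C\varepsilon^4 .$$

By Cauchy–Schwarz, $|\mathcal Xe_t|^2\le N\|X\|_\infty^2|\nabla e_t|^2$. Since $N\varepsilon^4=1$,

$$\int_0^\infty e^{c_1\varepsilon^2t}\,|\pi_N(\mathcal Xe_t)|^2\,\mathrm dt\le C. \tag{9}$$

This step adapts the bound of an integrated squared response by a stationary variance, see [17]. Applying it to the error avoids any pathwise estimate on the tangent flow of the agents.

**Step 3: the main term.** Put $\tau=\varepsilon^2t$. Lemmas A–C give

$$\pi_N(\varepsilon\mathcal XU_t)=\pi_N\big(\nabla u(\tau,e^{t\Lambda}\zeta/\varepsilon)\cdot e^{t\Lambda}v\big)+O(\varepsilon e^{-c\tau}).$$

Apply (8) to $Z\mapsto\nabla u(\tau,e^{t\Lambda}Z)\cdot e^{t\Lambda}v$, whose bounds are $O(e^{-c\tau})$. Since $\bar\pi$ is rotation invariant,

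$$\pi_N(\varepsilon\mathcal XU_t)=\langle\Phi,g(\tau)e^{t\Lambda}v\rangle+O(\varepsilon e^{-c\tau}).$$

The last error has weighted squared norm $O(\varepsilon^2\cdot\varepsilon^{-2})=O(1)$. Together with (9), this proves (5).

The statements on $\psi_N$ follow from (5) by Cauchy–Schwarz and Plancherel. By Lemma C, $g$, $g'$ and $g''$ decay exponentially, so two integrations by parts give the asymptotics of $S_j$. ∎

### 3.2 The resonance is not a shifted pole

**Proposition 3.** *Assume (A1)–(A5), with $\beta$ independent of $N$. Suppose that the critical spectrum is a simple eigenvalue $0$ or a simple pair $\pm i\omega^*$, and that $\kappa_j\neq0$. Then there are no complex numbers $\gamma(N)$ such that*

$$\chi_N(\omega)-\frac{\kappa_j}{\omega-\omega_j+i\gamma(N)}=o(\sqrt N)\qquad\text{uniformly for }|\omega-\omega_j|\le N^{-1/2}.$$

*Proof.* Here $g$ acts on the range of $\Pi_j$ as a scalar, again denoted by $g$. If such numbers existed, (6) would force $\sqrt N\gamma(N)$ to converge to some $\gamma$, with $S_j(s)=\kappa_j/(s+i\gamma)$. By analyticity, $g(\tau)=e^{-\gamma\tau}$, and hence $g''(0)=g'(0)^2$.

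On the other hand, $\nabla\mathcal Gb=\mathcal G\nabla b+(\nabla b)^2$ and $\bar\pi\mathcal G=0$. So, as matrices,

$$g'(0)=\bar\pi(\nabla b),\qquad g''(0)=\bar\pi\big((\nabla b)^2\big). \tag{10}$$

In the static case $b=\beta Z-c_1Z^3$ with $c_1>0$, and $g''(0)-g'(0)^2=9c_1^2\operatorname{Var}(Z^2)>0$.

In the Hopf case $E=\mathbb C$ and $b=\beta Z-c_1|Z|^2Z$ with $\operatorname{Re}c_1>0$. The complex linear part of $(\nabla b)^2$ is $(\partial_Zb)^2+|\partial_{\bar Z}b|^2$. Therefore

$$g''(0)-g'(0)^2=4c_1^2\operatorname{Var}(|Z|^2)+|c_1|^2\,\bar\pi(|Z|^4).$$

This is positive if $c_1$ is real, and is not real otherwise. ∎

## 4. Critical phenomena for the Kuramoto model

We choose the unit of time so that $D=\sigma^2/2=1$, and consider

$$\mathrm dx^k=\Big[h^k-\frac{\theta_N}N\sum_j\sin(x^k-x^j)\Big]\mathrm dt+\sqrt2\,\mathrm dW^k .$$

As in [1], we take $\Phi=\cos x$ and $X=-\sin x$. Below, $W$, $W_1$ and $W_2$ are complex Brownian motions with $\mathbb E|W(\tau)|^2=\tau$, the last two independent.

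**Theorem 4.** *Hypotheses (A1)–(A5) hold at the uniform state in the following two cases.*

*(a) Identical frequencies $h^k=0$ and $\theta_N=2$. The amplitude equation is $\mathrm dZ=-\frac12|Z|^2Z\,\mathrm d\tau+\sqrt2\,\mathrm dW$, and*

$$\chi_N(0)=\sqrt{N/\pi}+O(N^{1/4}).$$

*(b) Frequencies $\pm h_0$ with $h_0\ge3$, in proportions $\frac12\pm\nu/\sqrt N$ with $\nu$ bounded, and $\theta_N=4+\theta'/\sqrt N$. With $\omega^*=\sqrt{h_0^2-1}$ and $I_j=|Z_j|^2$, the amplitude equation is*

$$\mathrm dZ_1=(\beta_1-c_1I_1-c_2I_2)Z_1\,\mathrm d\tau+\tfrac{h_0}{\omega^*}\,\mathrm dW_1,$$

$$\mathrm dZ_2=(\beta_2-\bar c_1I_2-\bar c_2I_1)Z_2\,\mathrm d\tau+\tfrac{h_0}{\omega^*}\,\mathrm dW_2,$$

*where*

$$c_1=\frac{8(3+4h_0^2)+4i(3+2h_0^2)/\omega^*}{9+16h_0^2},\qquad c_2=\frac{4+4i(1+h_0^2)/\omega^*}{4+h_0^2},$$

$$\beta_{1,2}=\frac{\theta'}4\Big(1\mp\frac i{\omega^*}\Big)\pm\frac{2\nu h_0}{\omega^*}.$$

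*Its response matrix is $\operatorname{diag}(g_1,g_2)$. Uniformly for bounded real $s$,*

$$\chi_N\Big(\omega^*+\frac s{\sqrt N}\Big)=-i\kappa\sqrt N\int_0^\infty e^{is\tau}\,\frac{\bar g_1+g_2}2\,\mathrm d\tau+O(N^{1/4}),\qquad\kappa=-\frac1{4\omega^*}+\frac i4. \tag{11}$$

*In case (a), and in case (b) with $\nu=0$, the conclusion of Proposition 3 holds.*

The proof is in Appendix C. The simulations of [1] have $h_0/D=4$, which is in the range of (b), and $\kappa$ agrees with the residue found there. The deterministic normal form is known from [18, 19].

### 4.1 Response properties of the finite system

In case (a), the failure of (1) has an explicit size. The Lorentzian that matches the height of the peak has $\gamma=\frac{\sqrt\pi}2N^{-1/2}$. The one that matches the $s^{-2}$ term in the wings of the limiting line has $\gamma=\frac2{\sqrt\pi}N^{-1/2}$. Their ratio is $4/\pi$, whatever the size of the system.

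In case (b) with independent fair signs, $\nu$ is asymptotically Gaussian with variance $1/4$. The line shape (11) depends on $\nu$, as shown in Appendix C.3. The critical resonance is therefore not self-averaging, although its residue is deterministic.

## 5. Conclusions

At a continuous transition, the singular response of a finite ensemble is the response of a noisy normal form. The microscopic details enter only through $\Lambda$, $\beta$, $\mathcal C$, $\bar a$ and the projections of the forcing and the observable. The width left open in [1, 2] is of order $N^{-1/2}$, in and out of equilibrium.

The results have the following limits.

- The state space is a torus and the noise is additive, whereas [1] also allows $\mathbb R^M$ and multiplicative noise.
- We treat the stationary Green's function. The simulations in [1] apply the impulse to independent agents, and that transient protocol is not analysed here.
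- Hypotheses (A3)–(A5) exclude first order transitions. They also exclude static transitions where the disorder acts as a field on the critical mode, for which other exponents occur [6].
- We do not locate the individual poles of $\chi_N$, and we do not claim that the error $N^{1/4}$ is optimal.

## Appendix A. Reduction to the amplitude equation

### A.1 Linear estimates

Smoothness of $B$ gives $\|\nabla\cdot(\eta B[\eta'])\|_j\le C_j\|\eta\|_{j+1}\|\eta'\|$. Hence $T=L$ and $T=\mathcal A$ satisfy

$$2\langle\eta,T\eta\rangle\le-c\|\eta\|_1^2+C\|\eta\|^2,$$

and they generate analytic semigroups.

*Decay.* For each $h$, consider the one-agent backward semigroup on Sobolev spaces of $\mathbb T^M$ modulo constants. It decays exponentially on $H^n$, and maps $H^{n-1}$ to $H^n$ with norm at most $Ct^{-1/2}e^{-ct}$. These bounds are uniform in $h$ by compactness. Differentiating in $h$ and using Duhamel's formula inductively gives exponential decay of the first $n$ derivatives in $h$. By duality, $e^{tL}$ decays exponentially on $H$.

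Since $\mathcal A-L$ is compact, $e^{t\mathcal A}$ is quasi-compact [20, Section V.3]. Thus (A1) implies that $E$ is finite dimensional and that $e^{t\mathcal A}$ decays exponentially on $\ker\Pi$.

*Adapted norms.* Let $T$ be $L$ on $H$, or $\mathcal A$ on $\ker\Pi$. For large $K$, the equivalent Hilbert norm $\|y\|_*^2=\|y\|^2+K\int_0^\infty\|e^{tT}y\|^2\mathrm dt$ satisfies

$$2\langle y,Ty\rangle_*\le-c\|y\|_1^2. \tag{12}$$

*Regularity.* The elements of $E$ and the components of $\ell$ solve elliptic equations in $x$, so they are smooth in $x$. In particular $\Pi$ is bounded for every $\|\cdot\|_j$. By the same elliptic bootstrap, so is $y\mapsto\Pi Q(z,(\lambda-\mathcal A)^{-1}\Pi^\perp y)$ for imaginary $\lambda$.

*Positivity of $a$.* Its null space consists of the critical functionals $\ell'$ with $\nabla\ell'=0$ on $\operatorname{supp}\rho_0$. For these, $\ell'\circ\mathcal A=\ell'\circ L$, and this functional again has zero gradient on $\operatorname{supp}\rho_0$. A nontrivial null space would therefore contain an eigenfunctional of $L$ with imaginary eigenvalue. This contradicts the decay of $e^{tL}$.

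### A.2 Proof of Lemma A

The map $x\mapsto\delta_{(x,h)}$ is $C^2$ for $\|\cdot\|$, so Itô's formula applies. We have $L\varphi^0=0$, and the choice of $\varphi$ cancels the constant term of order $\varepsilon^2$. This gives

$$\mathrm d\eta=\big(\mathcal A\eta+\varepsilon^2\mathcal A'\eta+Q(\eta,\eta)+\mathcal R\big)\mathrm dt+\mathrm dM, \tag{13}$$

where $\|\mathcal R\|_j\le C(\varepsilon^4+\varepsilon^2\|\eta\|\|\eta\|_{j+1})$ for $j=-1,0$. The quadratic variation of $M$ has trace at most $C\varepsilon^4\mathrm dt$.

The drift of $z$ is therefore

$$\Lambda z+\Pi Q(z,z)+2\Pi Q(z,y)+\varepsilon^2\Pi\mathcal A'z+O(r^4).$$

The drift of $y$ is $\mathcal Ay+\Pi^\perp Q(z,z)+O(r^3)$, with the error measured in $\|\cdot\|_{-1}$.

Define the bilinear map

$$q_1(z,y)=2\int_0^\infty e^{-t\Lambda}\Pi Q(e^{t\Lambda}z,e^{t\mathcal A}y)\,\mathrm dt .$$

It has the regularity stated in A.1, and it solves

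$$q_1(\Lambda z,y)+q_1(z,\mathcal Ay)-\Lambda q_1(z,y)=-2\Pi Q(z,y).$$

Second order Itô terms are $O(\varepsilon^4)$. Hence $\zeta_1=z+q(z)+q_1(z,y)$ satisfies

$$\mathcal L\zeta_1=\Lambda\zeta_1+\varepsilon^2\Pi\mathcal A'z+Dq(z)\Pi Q(z,z)+q_1(z,\Pi^\perp Q(z,z))+O(r^4).$$

For $\phi(z)=q_1(z,w(z))$, the equations for $q_1$ and $w$ give

$$D\phi\,\Lambda z-\Lambda\phi=q_1(z,\Pi^\perp Q(z,z))-2\Pi Q(z,w(z)).$$

So the cubic terms in $\mathcal L\zeta_1$ have average $\mathcal C$.

Add to $\zeta_1$ a cubic polynomial in $z$, and $\varepsilon^2$ times a linear map of $z$, chosen to remove the terms of zero average. Call the result $\zeta$. The bound on $\zeta-z$ is immediate, and replacing $z$ by $\zeta$ in $\varepsilon^2\beta z+\mathcal C(z)$ costs $O(r^4)$.

Finally, $\nabla_{x^k}\zeta=N^{-1}\big(\nabla\ell(\xi^k)+O(\|\eta\|+\varepsilon^2)\big)$. The functions $\nabla\ell\,\nabla\ell^{\mathsf T}$ and $X\cdot\nabla\ell$ define bounded functionals for $\|\cdot\|$. The formulas for $a_N$ and $\mathcal X\zeta$ follow. ∎

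### A.3 Proof of Lemma B

*A local Lyapunov function.* Work in $\mathcal U=\{\|\eta\|\le\delta\}$ with $\delta$ small, where $|z|/2\le|\zeta|\le2|z|$. The drift terms of (13) other than $\mathcal A\eta$ have norm at most

$$C(\varepsilon^2+\|\eta\|)(|z|+\|y\|_1)+C\varepsilon^4 .$$

By (12) and Young's inequality, for integers $p\ge1$,

$$\mathcal L\|y\|_*^{2p}\le-c_p\|y\|_*^{2p}+C_p(|z|+\varepsilon)^{4p}. \tag{14}$$

Lemma A and (A3) give $\mathcal L|\zeta|^2\le-c|\zeta|^4+C\delta r^4+C\varepsilon^4$. Let $V=|\zeta|^2+\alpha\|y\|_*^2+\varepsilon^2$, choosing first $\alpha$ and then $\delta$ small. On $\mathcal U$,

$$V\asymp\|\eta\|^2+\varepsilon^2,\qquad\mathcal LV\le-cV^2+C\varepsilon^4,\qquad|\nabla V|^2\le C\varepsilon^4V. \tag{15}$$

*Confinement.* Choose $\delta_1$ so that, within $\mathcal U$, $V\le\delta_1$ implies $\|\eta\|\le\delta/2$. Start in $\mathcal U$ with $V\le\delta_1/2$, and let $\varsigma$ be the first time that $V=\delta_1$. By (15),

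$$\mathcal Le^{\lambda NV}\le e^{\lambda NV}(-c\lambda NV^2+C\lambda+C\lambda^2NV).$$

For small $\lambda>0$ this is negative when $V\ge\delta_1/2$. Otherwise it is at most $CNe^{\lambda N\delta_1/2}$. Optional stopping gives

$$\mathbb P(\varsigma\le t)\le(1+CNt)\,e^{-\lambda N\delta_1/2}. \tag{16}$$

*Local moments.* By (15), $\mathcal LV^p\le-c_pV^{p+1}+C_p\varepsilon^{2p+2}$. Jensen's inequality shows that $f(t)=\mathbb E[V_t^p;\,t<\varsigma]$ satisfies

$$f'\le-c_pf^{1+1/p}+C_p\varepsilon^{2p+2}$$

in integrated form. Hence $f(t)\le C_p(t^{-1}+\varepsilon^2)^p$. Integrating (14) over $[t/2,t]$ then gives $\mathbb E[r_t^p;\,t<\varsigma]\le C_p\varepsilon^p$ for $t\ge\sqrt N/2$.

*Entry into the neighbourhood.* For (3), the computation leading to (15) holds with $\varepsilon=0$ and shows that $\rho_0$ is Lyapunov stable. The energy inequality of A.1 shows that the flow is Lipschitz for $\|\cdot\|$ on bounded time intervals.

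By (A4) and compactness, all solutions with marginal $\mu$ are therefore within any prescribed distance of $\rho_0$ at a common time $T_0$. Compactness and $\mu_N\to\mu$ extend this to initial data with marginal $\mu_N$.

Let $\rho_t$ solve (3) from $\rho^N_0$. The same energy inequality, with Itô's formula and Gronwall's lemma, gives $\mathbb E\|\rho^N_{T_0}-\rho_{T_0}\|^{2p}\le C_pN^{-p}$. So at time $T_0$ the system lies in $\mathcal U\cap\{V\le\delta_1/2\}$, except with probability $O(N^{-p})$ for every $p$.

Since $r$ is bounded, this and (16) prove the lemma at $t=\sqrt N$, uniformly in the initial configuration. The Markov property gives all later times. ∎

### A.4 Proof of Lemma C

By (A3), $\mathcal G|Z|^{2p}\le-c|Z|^{2p+2}+C$. Hence $\mathbb E_Z|Z_\tau|^{2p}\le C+C\min(|Z|^{2p},\tau^{-p})$. Together with ellipticity, this gives Doeblin's condition on all of $E$, uniformly for bounded $\beta$. The estimate for $\alpha=0$ follows.

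Now rescale $\partial_\tau u=\mathcal Gu$ on a parabolic cylinder of radius $(1+|Z|)^{-3}$ around $Z$. The rescaled coefficients have bounded derivatives. Schauder estimates, in the interior or up to $\tau=0$, bound each derivative of $u$ at the cost of a power of $1+|Z|$. ∎

## Appendix B. Relaxation of the finite system

Following the strategy of [8], we first bring the macroscopic variables of two copies together and then merge the agents. We use coupling by change of measure [21] and mirror coupling [22].

Let $T=\sqrt N$, and let $\mathbf x$ solve (2). Let $\tilde{\mathbf x}$ start from any other configuration and solve (2) with noise $\mathrm d\tilde W+u\,\mathrm dt$, where $\tilde W$ is a Brownian motion and $u$ is an adapted control. We shall arrange, with $K_*$ independent of $N$ and of the initial configurations, that

$$\int_0^{3T}|u|^2\mathrm dt\le K_*\ \text{ almost surely},\qquad\mathbb P(\mathbf x_{3T}=\tilde{\mathbf x}_{3T})\ge\tfrac12. \tag{17}$$

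Tildes mark quantities of the second copy. If a stage below fails, the control is switched off for good.

### B.1 Approach to the critical scale

Run the copies independently, with $u=0$, for time $T$. By Lemma B, for a large $K_0$, both satisfy $r\le K_0\varepsilon$ with probability at least $0.9$.

### B.2 Matching the reaction coordinates

Reset time to zero. Let $J=\sigma\varepsilon^{-2}a_N^{-1/2}\nabla\zeta$, so that $JJ^{\mathsf T}=1$. Put $f=\mathcal L\zeta-\Lambda\zeta$ and $\Delta=\tilde\zeta-\zeta$. With $W'$ an independent Brownian motion, choose

$$\mathrm d\tilde W=\tilde J^{\mathsf T}J\,\mathrm dW+(1-\tilde J^{\mathsf T}\tilde J)\,\mathrm dW',\qquad u=\varepsilon^{-2}\tilde J^{\mathsf T}\tilde a_N^{-1/2}\big(f-\tilde f-\varepsilon^2e^{t\Lambda}\Delta_0\big).$$

By Lévy's theorem, $\tilde W$ is a Brownian motion. The control cancels the difference of the nonlinear drifts, leaving

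$$e^{-t\Lambda}\Delta_t=(1-\varepsilon^2t)\Delta_0+\mathcal M_t,\qquad\mathcal M_t=\varepsilon^2\int_0^te^{-s\Lambda}\big(\tilde a_N^{1/2}-a_N^{1/2}\big)J\,\mathrm dW. \tag{18}$$

Fix $K\ge5K_0$. Stop at the first time $\varsigma'$ at which

$$|\zeta|=K\varepsilon,\qquad|\tilde\zeta|=2K\varepsilon,\qquad\text{or}\qquad\max(\|y\|,\|\tilde y\|)=\varepsilon^{3/2}.$$

Before $\varsigma'$, both copies stay in $\mathcal U$, and Lemma A gives

$$|f|+|\tilde f|\le C_K\varepsilon^3,\qquad|u|\le C_K\varepsilon,\qquad|\tilde a_N^{1/2}-a_N^{1/2}|\le C_K\varepsilon .$$

Thus $\int_0^{T\wedge\varsigma'}|u|^2\mathrm dt\le C_K$ and $\mathbb E\sup_{t\le T\wedge\varsigma'}|\mathcal M_t|^2\le C_K\varepsilon^4$.

Each way of stopping before $T$ is unlikely.

- The first has probability at most $C/K^2$, with $C$ independent of $K$, because $\mathcal LV\le C\varepsilon^4$.
- By (18) and $|\Delta_0|\le4K_0\varepsilon$, the second requires $\sup|\mathcal M|\ge K_0\varepsilon$. This has probability $O(\varepsilon^2)$.
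- The control adds to $\tilde\eta$ a drift of norm at most $C\varepsilon^2|u|\le C_K\varepsilon^3$. So (14) holds for both copies, with source $C_K\varepsilon^{4p}$. For $p=3$, the stopped sixth moments of $\|y\|$ and $\|\tilde y\|$ are $O(\varepsilon^{10})$. The third way therefore has probability $O(\varepsilon^{10}/\varepsilon^9)$.

On $\{\varsigma'>T\}$ we have $|\Delta_T|=|\mathcal M_T|$ and $|\zeta-z|+|\tilde\zeta-\tilde z|\le C_K\varepsilon^2$. Also, (14) with $p=1$ gives $\mathbb E[\|y_T\|^2+\|\tilde y_T\|^2;\,\varsigma'>T]\le C_K\varepsilon^4$.

Choose $K$ and then $K'$ large. With probability at least $0.9$, this stage ends with $\|\eta\|\le C_K\varepsilon$ and $\|\rho^N-\tilde\rho^N\|\le K'\varepsilon^2$.

### B.3 Merging the agents

Reset time again, and let $\vartheta=\rho^N-\tilde\rho^N\in H$. Take $u^k=\sigma^{-1}B_N[\vartheta](\tilde\xi^k)$. Then all agents of both copies move in the same field $B_N[\rho^N]$, and $|u|^2\le CN\|\vartheta\|^2$.

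Drive $\tilde x^k$ by the mirror image of $W^k$ until it meets $x^k$, and by $W^k$ afterwards. The mirror is defined using lifts to $\mathbb R^M$, chosen afresh at minimal distance at each integer time.

The distance between the lifts is dominated by a Brownian motion with variance $4\sigma^2$ and drift $2\|B_N\|_\infty$. So each pair meets during each unit interval with conditional probability at least $c$. The number $n_t$ of separated pairs therefore satisfies $\mathbb En_t\le CNe^{-ct}$.

Because the field is common,

$$\mathrm d\vartheta=\Big(L\vartheta-\nabla\cdot\big(\vartheta\,(B_N[\rho^N]-B[\rho_0])\big)\Big)\mathrm dt+\mathrm dM'.$$

Merged pairs cancel in $M'$, so its quadratic variation has trace at most $Cn_tN^{-2}\mathrm dt$. We may assume $\delta$ so small that, while the first copy is in $\mathcal U$, the second drift term is absorbed by (12) for $L$. Up to the exit time from $\mathcal U$,

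$$\mathbb E\int|u|^2\mathrm dt\le CN\,\mathbb E\int\|\vartheta\|^2\mathrm dt\le CN\Big(\|\vartheta_0\|^2+N^{-2}\!\int_0^\infty\!\mathbb En_t\,\mathrm dt\Big)\le C(K'^2+1).$$

Switch the control off if its cost reaches a large constant. By Markov's inequality, (16) and $\mathbb En_T\to0$, the copies have merged by time $T$ with probability at least $0.9$. Since $0.9^3>1/2$, this proves (17).

### B.4 Proof of Theorem 1

Let $\tilde{\mathbb P}=\mathcal D\,\mathbb P$, where $\mathcal D=\exp\big(-\int u\cdot\mathrm d\tilde W-\frac12\int|u|^2\mathrm dt\big)$. By Girsanov's theorem, $\tilde{\mathbf x}$ solves (2) under $\tilde{\mathbb P}$. Since $\mathbb E\mathcal D^{-1}\le e^{K_*}$, Cauchy–Schwarz gives $\tilde{\mathbb P}(\cdot)\ge e^{-K_*}\mathbb P(\cdot)^2$.

For any set $A$, (17) implies that $\mathbb P(\mathbf x_{3T}\in A)\ge\frac14$ or $\mathbb P(\tilde{\mathbf x}_{3T}\notin A)\ge\frac14$. Hence

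$$P_{3T}(\tilde{\mathbf x}_0,A)-P_{3T}(\mathbf x_0,A)\le1-e^{-K_*}/16 .$$

Iteration gives the total variation bound. The operator $P_t-\pi_N$ has norm at most $2$ on $L^1(\pi_N)$, so Riesz–Thorin interpolation gives the $L^2$ bound.

For sharpness, Lemmas A and B give $\|\mathcal L\zeta-\Lambda\zeta\|_{L^2}\le C\varepsilon^3$. Thus $\|e^{-t\Lambda}P_t\zeta-\zeta\|_{L^2}\le C\varepsilon^3t$. By (8), $\|\zeta-\pi_N\zeta\|_{L^2}\ge c\varepsilon$. Since $e^{t\Lambda}$ is an isometry, $P_t$ cannot halve the norm of $\zeta-\pi_N\zeta$ before time $c\varepsilon^{-2}$. ∎

## Appendix C. Dynamical properties of the Kuramoto model

Let $z_\pm$, $w_\pm$ and $z_{3,\pm}$ be the averages of $e^{ix}$, $e^{2ix}$ and $e^{3ix}$ over the two populations, and let $R=(z_++z_-)/2$. Equation (3) gives

$$\dot z_\pm=(\pm ih_0-1)z_\pm+\tfrac\theta2(R-\bar Rw_\pm),\qquad\dot w_\pm=(\pm2ih_0-4)w_\pm+\theta(Rz_\pm-\bar Rz_{3,\pm}). \tag{19}$$

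Case (a) corresponds to a single population with $h_0=0$.

An eigenvector of $\mathcal A$ whose eigenvalue has nonnegative real part has the form $-(\lambda-L)^{-1}\nabla\cdot(\rho_0f)$. It is therefore carried by $\operatorname{supp}\mu$, and so are generalised eigenvectors. Only first harmonics feel the interaction at linear order, so (19) gives (A1). The critical eigenvalue is $0$ in case (a), and $\pm i\omega^*$ in case (b).

Quadratic terms in first harmonics produce only second harmonics. Hence (A2) holds, with $q=0$. Hypothesis (A5) holds because $s_N=0$.

### C.1 Global stability at the transition

**Lemma D.** *Let $\rho$ be a smooth positive density for the normalised measure $\langle\cdot\rangle$ on the circle. Set $z=\langle\rho e^{ix}\rangle$, $w=\langle\rho e^{2ix}\rangle$ and $\mathcal I=\langle\rho'^2/\rho\rangle$. Then*

$$\mathcal I\ge2|z|^2+\tfrac13|z|^4+\tfrac32|w|^2 .$$

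*Proof.* Rotate so that $z\ge0$. Write $\sqrt\rho=f_e+f_o$, the sum of its even and odd harmonics, and let $f_k$ be the modulus of its $k$-th Fourier coefficient. Put

$$p=\langle f_o^2\rangle,\qquad e=|\langle f_e^2e^{2ix}\rangle|\le1,\qquad o^2=2\sum_{k\ge3\text{ odd}}f_k^2 .$$

Cauchy–Schwarz gives three bounds:

$$z^2=4\langle f_ef_o\cos x\rangle^2\le2p(1-p+e),$$

$$e\le2\sum_{k\ge2\text{ even}}f_{k-2}f_k\le2\Big(\sum_{k\ge2\text{ even}}f_k^2\Big)^{1/2},$$

$$|w|\le e+f_1^2+2\sum_{k\ge3\text{ odd}}f_{k-2}f_k\le e+\tfrac p2+o .$$

The second bound implies $\mathcal I=8\sum_{k\ge1}k^2f_k^2\ge4p+8e^2+32o^2$. With the first, this gives

$$\mathcal I-2z^2\ge4p^2-4pe+8e^2+32o^2 .$$

Also $z^2\le2p+e^2/2\le2p+e/2$, and $\frac32|w|^2\le\frac53(e+p/2)^2+15o^2$. Hence

$$\mathcal I-2z^2-\tfrac13z^4-\tfrac32|w|^2\ge\tfrac94p^2-\tfrac{19}3pe+\tfrac{25}4e^2\ge0,$$

because $19/3<15/2$. ∎

Let $\mathcal H_\pm=\langle\rho_\pm\log\rho_\pm\rangle$. For $t>0$, we have $\dot{\mathcal H}_\pm=-\mathcal I_\pm+\theta\operatorname{Re}(R\bar z_\pm)$. In case (a), Lemma D gives $\dot{\mathcal H}\le-|z|^4/3$.

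In case (b), $\theta=4$, and (19) gives

$$\tfrac{\mathrm d}{\mathrm dt}\operatorname{Im}(z_+\bar z_-)=2h_0\operatorname{Re}(z_+\bar z_-)-2\operatorname{Im}(\bar Rw_+\bar z_-+Rz_+\bar w_-).$$

The functional $\mathcal E=\mathcal H_++\mathcal H_--\frac2{h_0}\operatorname{Im}(z_+\bar z_-)$ therefore satisfies

$$\dot{\mathcal E}=-\sum_\pm(\mathcal I_\pm-2|z_\pm|^2)+\frac4{h_0}\operatorname{Im}(\bar Rw_+\bar z_-+Rz_+\bar w_-).$$

By Young's inequality and $|R|^2\sum|z_\pm|^2\le\sum|z_\pm|^4$, the last term is at most

$$\tfrac32\sum_\pm|w_\pm|^2+\frac8{3h_0^2}\sum_\pm|z_\pm|^4 .$$

For $h_0\ge3$, Lemma D yields $\dot{\mathcal E}\le-\frac1{27}\sum|z_\pm|^4$.

In both cases the functional is bounded below and the first harmonics are Lipschitz in time, so they tend to zero. Every other harmonic solves a damped equation with forcing $O(|R|)$, and tends to zero as well. This proves (A4).

### C.2 Coefficients of the amplitude equation

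In case (a), (19) gives $w=z^2/2$ at leading order, so $\mathcal C(Z)=-\frac12|Z|^2Z$. The noise intensity is $\sigma^2=2$.

In case (b), let $\lambda_{1,2}=\pm i\omega^*$ and $m_\pm(\lambda)=(\lambda+1\mp ih_0)^{-1}$. Abbreviate $m_\pm=m_\pm(\lambda_1)$ and $\Sigma=m_+^2+m_-^2$. With $k=h_0-\omega^*$, one has $m_+=1/(1-ik)$ and $m_-=-ik/(1-ik)$. It follows that

$$m_++m_-=|m_+|^2+|m_-|^2=1,\qquad\Sigma^{-1}=1-\frac i{\omega^*},\qquad\frac{m_+-m_-}\Sigma=\frac{h_0}{\omega^*}.$$

Parametrise $E$ by $z_\pm=2\sum_jm_\pm(\lambda_j)Z_j$, so that $R=Z_1+Z_2$. The linear part of (19) is a symmetric matrix, so the projection is $Z_1=(m_+z_++m_-z_-)/(2\Sigma)$. The slaved harmonics are

$$w_\pm=8\sum_{j,l}\frac{m_\pm(\lambda_l)Z_jZ_l}{\lambda_j+\lambda_l+4\mp2ih_0}.$$

Projecting $-2\bar Rw_\pm$ and keeping the resonant terms gives

$$c_1=\frac4\Sigma\sum_\pm\frac{m_\pm^2}{\lambda_1+2\mp ih_0},\qquad c_2=\frac4\Sigma\sum_\pm\frac{m_\pm\,(m_\pm+m_\pm(\lambda_2))}{2\mp ih_0}.$$

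Using $m_\pm+m_\pm(\lambda_2)=1\pm i/h_0$, these reduce to the values in Theorem 4. The equation for $Z_2$ follows by reflection. Both coefficients have positive real part, so (A3) holds.

The noise intensity of each mode is $(|m_+|^2+|m_-|^2)/|\Sigma|^2=h_0^2/\omega^{*2}$. The cross covariance rotates at frequency $2\omega^*$ and averages to zero.

The detunings $\beta_j$ are the first order shifts, in $\varepsilon^2$, of the roots of

$$\tfrac{\theta_N}2\sum_\pm\big(\tfrac12\pm\varepsilon^2\nu\big)m_\pm(\lambda)=1 .$$

This gives $\beta_1=[\theta'/4+2\nu(m_+-m_-)]/\Sigma$, and similarly $\beta_2$.

The perturbation shifts both $z_\pm$ by $1/2$, so $v=\frac14(1-i/\omega^*,\,1+i/\omega^*)$. The amplitude equation is invariant under independent phase rotations, so $g$ is diagonal. Since $\langle\Phi,Z\rangle=\operatorname{Re}(Z_1+Z_2)$, formula (11) follows from (6).

### C.3 Line shapes

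In case (a), $\bar\pi\propto e^{-|Z|^4/4}$, so $\bar\pi(|Z|^2)=2/\sqrt\pi$. The diffusion is reversible, and integration by parts gives

$$g(\tau)=-\tfrac{\mathrm d}{\mathrm d\tau}\,\mathbb E_{\bar\pi}\operatorname{Re}(Z_\tau\bar Z_0).$$

Hence $\int_0^\infty g\,\mathrm d\tau=2/\sqrt\pi$, and (10) gives $-g'(0)=2/\sqrt\pi$. As $\kappa=i/2$, the value of $\chi_N(0)$ follows. For an exponential, the product of these two numbers would be $1$. Here it is $4/\pi$.

In case (b) with $\nu=0$, symmetry gives $g_2=\bar g_1$ and $\bar\pi(I_1^2)=\bar\pi(I_2^2)$. Put $Y=2c_1I_1+c_2I_2$. By (10),

$$g_1''(0)-g_1'(0)^2=\bar\pi(Y^2)-\bar\pi(Y)^2+|c_1|^2\bar\pi(I_1^2)+(|c_2|^2+c_2^2)\,\bar\pi(I_1I_2).$$

Its real part is at least $\big(|c_1|^2-(2\operatorname{Im}c_1+\operatorname{Im}c_2)^2\big)\bar\pi(I_1^2)$. This is positive, because

$$|c_1|>2\qquad\text{and}\qquad0<2\operatorname{Im}c_1+\operatorname{Im}c_2\le\frac{28}{5\omega^*}<2\quad\text{for }h_0\ge3 .$$

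So $g_1$ is not an exponential, and the argument of Proposition 3 applies. This completes the proof of Theorem 4. ∎

For general $\nu$, (10) shows that the initial slope of $(\bar g_1+g_2)/2$ is

$$\tfrac{\theta'}4(1+i/\omega^*)-(\bar c_1+\tfrac12\bar c_2)\,\bar\pi(I_1+I_2).$$

The invariant density is proportional to

$$\exp\Big(\frac{\omega^{*2}}{h_0^2}\operatorname{Re}\big[2\beta_1I_1+2\beta_2I_2-c_1(I_1^2+I_2^2)-2c_2I_1I_2\big]\Big).$$

Thus $\bar\pi(I_1+I_2)$ is analytic in $\nu$ and diverges as $|\nu|\to\infty$. The line shape is therefore a nonconstant function of the sample, as claimed in Section 4.1.
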